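\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{indentfirst}
\newtheorem{Th}{Theorem}[section]

\title{A short hardness proof for the strong core of many-to-many matching problems under lexicographic preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a many-to-many matching problem each agent may take several partners from the opposite side, subject to a capacity. Bir\'o and Cs\'aji proved that under lexicographic preferences the strong core can be empty, and that deciding its non-emptiness is NP-hard even if no capacity exceeds two. We derive both statements from one gadget. We replace each vertex of a directed graph by a ring of agents, so that the resulting market has a non-empty strong core exactly when the graph has a kernel. A single loop then gives a counterexample, and the usual encoding of satisfiability by kernels gives NP-hardness. The proof is self-contained, and it needs only preference lists of length at most five.
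\end{abstract}

\section{Introduction}

The study of many-to-many matching markets goes back to Roth \cite{Roth1984}, who modelled job markets where both workers and firms may hold several contracts. Pairwise stable solutions exist in these markets when preferences are substitutable. The \emph{strong core} asks for a different kind of stability: no group should be able to leave the market and rematch internally so that one of its members gains and none of them loses.

This paper concerns the main theorem of Bir\'o and Cs\'aji \cite{BC2022}. It says that the strong core can be empty, and that deciding its non-emptiness is NP-hard, already for lexicographic preferences and capacities at most two.

Why should such a restricted market be hard? Seat some agents around a ring, and let each of them like the next agent very much and the previous agent very little. Given suitable fallback partners, an agent accepts her predecessor only if she also gets her successor. The ring therefore forms completely or not at all. If it does not form, then its members occupy their fallback partners. If it does, then these partners are released, and they can go and break up other rings. So a ring forms exactly when none of the rings that threaten it does, and this is the definition of a kernel in a directed graph.

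\subsection{Related literature}

Blair \cite{Blair1988} and Sotomayor \cite{Sotomayor1999} showed that the core and pairwise stability diverge in many-to-many markets, and Konishi and \"Unver \cite{KonishiUnver2006} found a market with responsive preferences and an empty core.

The lexicographic case is due to Bir\'o and Cs\'aji \cite{BC2022,BC2024}. (Our comparisons refer to the preprint \cite{BC2022}; we have not examined the proofs in the journal version \cite{BC2024}.) They first treat a twelve-agent counterexample, by excluding edges in turn and tracking the connected components of the matching. Then they reduce from a restricted form of the complete stable marriage problem with ties and incomplete lists, whose hardness is a theorem of Manlove et al.\ \cite{Manlove2002}. Their reduction combines the marriage instance, a four-agent gadget for each tie, a copy of the counterexample, and a special agent who links this copy to all the men.

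Our gadget is built from ingredients of \cite{BC2022}. Cycles in which everyone ranks one neighbour first and the other last occur in their Example~1 and in their proof on Pareto-optimality. Their counterexample has a similar four-cycle, together with dummy partners and unit-capacity agents shared between members of the cycle. Agents with a first choice in one gadget and a second choice in another also serve as wires in recent PPAD-hardness proofs of Cs\'aji \cite{Csaji2026}. Kernels have long been related to stable matchings, see e.g.\ \cite{Maffray1992}, and the encoding of satisfiability by kernels is Chv\'atal's \cite{Chvatal1973}.

\subsection{Our contribution}

We show that the rings alone simulate an arbitrary directed graph. This makes the ties, the special agent and the separate analysis of a counterexample unnecessary. In Section \ref{sec:empty} we describe the construction and read off a kernel from any strong core matching, which proves that the strong core can be empty. In Section \ref{sec:hardness} we prove the converse and conclude NP-hardness. The only outside result used is the NP-hardness of \textsc{sat} \cite{Cook1971}. Moreover, all our preference lists have length at most five, whereas the list of the special agent in \cite{BC2022} grows with the input.

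\section{Preliminaries}

An instance of the \emph{many-to-many stable matching problem} is a bipartite graph $G=(N,E)$, whose vertices are the agents and whose edges are the mutually acceptable pairs. Each agent $a$ has a capacity $k(a)$ and a strict ranking of her neighbours. A \emph{matching} is a set $M\subseteq E$ in which each agent $a$ has at most $k(a)$ partners. We write $M(a)$ for the set of these partners.

Preferences over sets of partners are \emph{lexicographic}: of two different sets, an agent prefers the one that contains the best member of their symmetric difference. In particular, she gains by replacing a partner with a better one, or by obtaining someone better than all her present partners. She never gains by merely losing partners.

A coalition $S\subseteq N$ \emph{weakly blocks} $M$ if there is a matching $M'$ on $S$ such that every $a\in S$ likes $M'(a)$ at least as much as $M(a)$, and some $a\in S$ likes it strictly more. We simply say that $S$ \emph{blocks}. The \emph{strong core} consists of the matchings that no coalition blocks.

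Let $D=(V,A)$ be a directed graph, with loops allowed. A set $K\subseteq V$ is a \emph{kernel} of $D$ if it is
\begin{itemize}
\item \emph{independent}: there is no arc $(v,w)$ with $v,w\in K$, and
\item \emph{absorbing}: for every $v\notin K$ there is an arc $(v,w)$ with $w\in K$.
\end{itemize}
Note that a vertex with a loop belongs to no kernel.

\section{Emptiness of the strong core}\label{sec:empty}

In this section we associate a market $I(D)$ with every directed graph $D=(V,A)$, and we show that its strong core is empty whenever $D$ has no kernel.

For each vertex $v$, let $d(v)$ be the sum of its in-degree and out-degree. Create a \emph{ring} $R_v$, that is, a cycle of $2\max\{2,d(v)\}$ agents of capacity two, coloured black and white alternately. For a ring agent $x$, let $x^+$ be her successor and $x^-$ her predecessor on the ring. Give her two \emph{helpers} $x'$ and $x''$, of capacity one and of the colour opposite to hers. The preferences are:
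\begin{center}
\begin{tabular}{rl}
$x:$ & $x^+>x'>x''>x^-$\\
$x':$ & $x$\\
$x'':$ & $x$
\end{tabular}
\end{center}

For each arc $e=(v,w)$ choose a black \emph{tail agent} $t_e$ on $R_v$ and a black \emph{head agent} $h_e$ on $R_w$. The rings are long enough for all these agents to be chosen distinct. Make $t_e$ and the helper $h_e'$ mutually acceptable, changing their lists to:
\begin{center}
\begin{tabular}{rl}
$t_e:$ & $h_e'>t_e^+>t_e'>t_e''>t_e^-$\\
$h_e':$ & $h_e>t_e$
\end{tabular}
\end{center}
This completes $I(D)$. Every acceptable pair consists of a black and a white agent, so the market is two-sided. It has $O(|V|+|A|)$ agents.

\begin{Th}\label{necessary}
If the strong core of $I(D)$ is non-empty, then $D$ has a kernel.
\end{Th}

\begin{proof}
Let $M$ be in the strong core. Suppose that a ring agent $x$ is matched to $x^-$ but not to $x^+$. Her other partner, if she has one, has capacity one. She can keep that partner and replace $x^-$ by one of $x',x''$ that she does not yet have. Both of them rank her first, so these two or three agents block. Hence a ring agent matched to her predecessor is also matched to her successor, and $M$ contains either all or none of the edges of each ring. Let $K$ be the set of vertices $v$ for which $M$ contains $R_v$.

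\emph{$K$ is independent.} If $e=(v,w)$ is an arc with $v,w\in K$, then $t_e$ and $h_e$ are filled by their ring neighbours. So $h_e'$ is unmatched, and she is the first choice of $t_e$. Thus $\{t_e,h_e'\}$ blocks, a contradiction.

\emph{$K$ is absorbing.} Suppose that $v\notin K$ and that every arc $e=(v,w)$ leaving $v$ has $w\notin K$. For each such arc, $h_e$ does not have $h_e^+$, so $h_e'$ is her best remaining choice. As $h_e'$ ranks $h_e$ first, they are matched in $M$, since otherwise they would block. Thus $t_e$ does not have $h_e'$. It follows that every agent on $R_v$ prefers her successor to all her partners in $M$. These agents block by forming $R_v$, a contradiction.
\end{proof}

\begin{Th}\label{empty}
There is a many-to-many stable matching problem with lexicographic preferences and capacities at most two whose strong core is empty.
\end{Th}

\begin{proof}
The graph $D$ consisting of one vertex and a loop has no kernel. By Theorem \ref{necessary}, the strong core of $I(D)$, a market with four ring agents and eight helpers, is empty.
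\end{proof}

\section{Hardness of deciding non-emptiness}\label{sec:hardness}

In this section we prove the converse of Theorem \ref{necessary}, and then the main theorem.

\begin{Th}\label{sufficient}
If $D$ has a kernel, then the strong core of $I(D)$ is non-empty.
\end{Th}

\begin{proof}
Let $K$ be a kernel. Define $M$ by giving each ring agent $x$, say on $R_v$, the two underlined partners:
\begin{center}
\begin{tabular}{lll}
(a) & if $v\in K$: & $\underline{x^+}>x'>x''>\underline{x^-}$\\[4pt]
(b) & if $x=t_e$ for an arc $e=(v,w)$ with $w\in K$: & $\underline{h_e'}>x^+>\underline{x'}>x''>x^-$\\[4pt]
(c) & otherwise: & $x^+>\underline{x'}>\underline{x''}>x^-$
\end{tabular}
\end{center}
Cases (a) and (b) exclude each other because $K$ is independent. No helper is used twice, since $t_e$ takes $h_e'$ only when $h_e$ is of type (a). So $M$ is a matching.

Let $M'$ be a matching on a coalition $S$ under which no member of $S$ is worse off than under $M$. We show that $M'(x)=M(x)$ for every ring agent $x\in S$. Every edge contains a ring agent, so this gives $M'\subseteq M$, and hence nobody in $S$ is better off.

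The lists in the table omit only the pairs $t_eh_e'$ with $e=(v,w)$ and $w\notin K$. For such an arc $h_e$ is of type (c), so $h_e'$ has her first choice in $M$ and cannot be matched to $t_e$ in $M'$. Thus $M'$ uses only partners shown in the table. The table now yields, for every ring agent $x\in S$:
\begin{equation}\label{key}
\text{if } x^+\notin M'(x), \text{ then } M'(x)=M(x) \text{ and } x^-\notin M'(x).
\end{equation}
Indeed, an agent of type (a) would be worse off without $x^+$. An agent of type (b) or (c) already holds her two best options other than $x^+$, and $x^-$ is not one of them.

It remains to consider an agent $x\in S$, on a ring $R_v$, with $x^+\in M'(x)$. Then $x^+$ belongs to $S$ and is matched to her predecessor, so by \eqref{key} she is matched to her successor too. Continuing around the ring, we find that $M'$ contains $R_v$. Therefore $R_v$ has no agent of type (b), as she would have lost her first choice. Since $K$ is absorbing, this means that $v\in K$, and so $M'(x)=\{x^+,x^-\}=M(x)$.
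\end{proof}

\begin{Th}\label{main}
For many-to-many stable matching problems with lexicographic preferences, it is NP-hard to decide whether the strong core is non-empty. This holds even if all capacities are at most two and all preference lists have length at most five.
\end{Th}

\begin{proof}
We reduce from \textsc{sat}, using the construction of Chv\'atal \cite{Chvatal1973} with loops in place of directed triangles. Given a formula in conjunctive normal form, build $D$ as follows. For each variable take two vertices, one for each of its literals, joined by arcs in both directions. For each clause take a vertex with a loop and with an arc to each literal of the clause.

A set of vertices is independent exactly when it contains no clause and at most one literal of each variable. Such a set is absorbing exactly when it contains a literal of each variable and a literal of each clause. So the kernels of $D$ are the sets of true literals of the satisfying assignments. By Theorems \ref{necessary} and \ref{sufficient}, the formula is satisfiable if and only if the strong core of $I(D)$ is non-empty. This market can be built in polynomial time, and its capacities and lists obey the stated bounds.
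\end{proof}

\section*{Final notes}

Theorems \ref{empty} and \ref{main} recover Theorems 3.1 and 4.1 of \cite{BC2022} in full, with the additional bound on list lengths. The results of that paper on verifying a given matching and on Pareto-optimality, and its algorithms, are separate statements that we have not treated.

Weak blocking enters the proof of Theorem \ref{necessary} in its first step, where the partner kept by $x$ is indifferent to the deviation. The argument therefore does not settle the question raised in \cite{BC2022} about the (weak) core, where every member of a blocking coalition has to gain.

\end{document}
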